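\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Lo}{\mathscr{L}}
\newcommand{\Pa}{\mathtt{P}}
\newcommand{\Ti}{\mathtt{T}}
\newcommand{\PT}{\mathtt{PT}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\title{Spacetime orientation and the order of\\ the gravitational field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Summary}. We determine when invariance under proper orthochronous isometries forces a gravitational field equation to have more symmetry. In four dimensions, every smooth, symmetric, conserved metric field equation of order at most four is invariant under the joint inversion $\PT$ of space and time. For Lagrangian equations this holds in all even dimensions $n\geq4$. The bound is sharp: at order five, every group between the restricted and the full Lorentz group occurs as an exact symmetry group. Black holes have a second sharp threshold. No conserved equation of order at most five distinguishes a Kerr black hole from a white hole, whereas an explicit Lagrangian equation of order six admits all subextremal Kerr black holes and none of their time reverses.

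\section{Introduction}

Qian \cite{Qian} formulated Lorentz invariance in general relativity as invariance under the isometries which preserve a spacetime orientation, that is, an orientation of space together with one of time. He asked whether geometric dynamics, and Einstein's equation in particular, needs modification when only this restricted invariance is assumed.

The classical way to study such a question is to bound the order of the equation. According to Lovelock \cite{Lov71}, the symmetric conserved tensors of second order in four dimensions are the combinations of the metric $g$ and the Einstein tensor $G$. Anderson and Pohjanpelto \cite{AP}, continuing work of Takens \cite{Takens}, proved that conserved tensors of third order are locally variational. At high orders this fails \cite{NN2}. Recently A.~and J.~Navarro (Theorem B, \cite{NN}) showed that on oriented four-manifolds the symmetric conserved natural tensors of order at most three have a basis $g,G,H$. Here $H$ is a third-order tensor found by Lovelock \cite{Lov69}. It comes from a Lagrangian cubic in the curvature and changes sign with the orientation. Fox, Navarro and Navarro \cite{FNN} extended the classification to all dimensions. Both classifications stop at order three. Their tensors depend only on the metric and the orientation of the manifold, so $\PT$ invariance is one of their hypotheses.

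For polynomial tensor equations, $\PT$ invariance follows by complexifying the Lorentz group, as explained by Bell \cite{Bell} and by Greaves and Thomas \cite{GT}. The curved spacetime theorem of Hollands \cite{Hollands} assumes analytic dependence on the metric. These arguments do not decide the matter for smooth equations, which are the setting of Lovelock's theorem.

There is also a physical reason to consider the time orientation. Penrose \cite{Penrose} argued for a time-asymmetric law which excludes white holes. Cort\^es, Gomes and Smolin \cite{CGS}, writing from the viewpoint of effective field theory, held that no local term in the action can break time reversal while respecting infinitesimal diffeomorphisms.

In this article we find the exact order at which smooth equations escape these restrictions. Theorem~\ref{four} shows that up to order four, conservation alone implies $\PT$ invariance. Theorem~\ref{five} shows that this fails at order five, and gives the least order for each possible symmetry group. Theorem~\ref{six} shows that six is the least order at which black holes can be separated from white holes.

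\section{Lorentz invariance and covariance}

Spacetimes have even dimension $n\geq4$ and signature $(+,-,\dots,-)$, and $\eta$ is the Minkowski metric. We write $\Lo=\mathrm{O}(1,n-1)$, and $\Lo_0$ for its identity component.

\medskip
\emph{1. Spacetime orientation.} As in \cite{Qian}, a spacetime orientation is a section $s$ of $O(M)/\Lo_0$, where $O(M)$ is the bundle of orthonormal frames. The group $\Lo/\Lo_0=\{1,\Pa,\Ti,\PT\}$ acts on such sections, and $\PT$ is represented by the matrix $-1$. An isometry is proper and orthochronous if it preserves $s$.

\medskip
\emph{2. Covariance.} The principle of \cite{Qian} mentions only isometries, and most metrics have none except the identity. For a local equation it nevertheless implies covariance.

\begin{proposition}
Let $E(g)$ be a tensor field assigned to every time-oriented Lorentz metric on the oriented space $\RR^n$. Suppose that its value at $x$ depends only on $x$, the $k$-jet of $g$ at $x$ and the future cone at $x$. If $E(g)$ is always preserved by the proper orthochronous isometries of $g$, then $E$ commutes with all orientation-preserving local diffeomorphisms.
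\end{proposition}

\begin{proof}
Let $\psi$ be such a diffeomorphism, with $\psi(x)=y$. By composing two maps we may assume $x\neq y$. Let $\tau$ be the translation by $y-x$. Any time-oriented jet at $x$ is the jet of a $\tau$-periodic time-oriented metric $g_0$, obtained by altering a constant metric in small balls. By the extension theorem of Palais \cite{Palais}, there is a diffeomorphism $\Phi$, supported in a small ball about $y$, which equals $\psi\tau^{-1}$ near $y$. Then $\Phi\tau\Phi^{-1}$ is a proper orthochronous isometry of $\Phi_*g_0$. Near $x$ this isometry is $\psi$ and this metric is $g_0$, so $E$ commutes with $\psi$ at the given jet.
\end{proof}

\emph{3. Laws and their symmetry groups.} Accordingly, a \emph{law} of order at most $k$ is a symmetric tensor $E^{ab}(g,s)$ which commutes with local diffeomorphisms acting on the pair $(g,s)$, and which is a smooth function on the whole space of $k$-jets of $g$. It is the geometric side of a field equation, and its \emph{vacuum solutions} are the spacetimes with $E=0$. A law is \emph{conserved} if $\nabla_bE^{ab}=0$ identically. It is \emph{Lagrangian} if
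\[
\delta\int L\sqrt{|g|}\,dx=\int E^{ab}\,\delta g_{ab}\sqrt{|g|}\,dx
\]
for a scalar $L(g,s)$ of finite order with the same smoothness and covariance. Lagrangian laws are conserved.

The \emph{symmetry group} of $E$ consists of the $\varLambda\in\Lo$ with $E(g,s\varLambda)=E(g,s)$ for all $(g,s)$. It contains $\Lo_0$, so there are five possibilities. The \emph{odd part} of $E$ is $\frac12(E(g,s)-E(g,s\PT))$. It is conserved, or Lagrangian, whenever $E$ is.

\medskip
\emph{4. Normal coordinates.} The linearized curvature of a symmetric tensor field $h$ is
\[
R[h]_{abcd}=\tfrac12(h_{ad,bc}+h_{bc,ad}-h_{ac,bd}-h_{bd,ac}).
\]
Its kernel consists of the fields $\partial_{(a}X_{b)}$. For constant $h$, define $R(\xi,h)$ by $R[he^{\xi\cdot x}]=R(\xi,h)e^{\xi\cdot x}$. Let $K_j$ be the space of all tensors $\partial^jR[h](0)$. The space $K_0$ is spanned by the tensors $R(\xi,v\otimes v)=-\frac12(\xi\wedge v)^{\otimes2}$. Since every plane of covectors meets every hyperplane,
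\begin{equation}\label{span}
K_0=\operatorname{span}\{R(\xi,h):\xi\in V\}\quad\text{for every hyperplane }V\subset(\RR^n)^*.
\end{equation}

In the normal coordinates of a frame belonging to $s$, put $r_j=\partial^jR[g-\eta](0)$. Thus $r_0$ is the curvature and $r_1$ is its covariant derivative. By the theory of normal tensors \cite{Epstein}, the $r_j\in K_j$, $0\le j\leq k-2$, are free coordinates for the $k$-jets of metrics in normal form. Hence a law is a smooth $\Lo_0$-equivariant function $F^{ab}(r_0,\dots,r_{k-2})$. Replacing $s$ by $s\PT$ replaces $r_j$ by $(-1)^jr_j$, and we call $F$ \emph{odd} if it changes sign under this substitution.

We say that $r_0$ is \emph{boost and rotation invariant} if there is an orthogonal splitting of $\RR^n$ into planes such that $r_0$ is fixed by the boosts of the timelike plane and the rotations of each spacelike plane. The next lemma is the usual complexification argument \cite{Bell,GT}.

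\begin{lemma}\label{flat}
Let $F$ be smooth, $\Lo_0$-equivariant and odd. If $r_0$ is boost and rotation invariant, for example if $r_0=0$, then the Taylor series of $F$ at $(r_0,0,\dots,0)$ is zero.
\end{lemma}

\begin{proof}
Each Taylor polynomial is equivariant under the boost generator $X_0$ and the rotation generators $X_i$. Being a polynomial, it is then equivariant under $\exp(i\pi X_0+\pi\sum X_i)=-1$. So it is both even and odd.
\end{proof}

\section{The conservation law}

In a coordinate system, let $\partial_j(\xi,h)$ denote differentiation on the jet space in the direction which adds $h\otimes\xi^{\otimes j}$ to the $j$-th derivatives of the field. These operators commute, and their directions span the space of $j$-th derivatives. If $D_b$ is the total derivative, then
\begin{equation}\label{comm}
[\partial_j(\xi,h),D_b]=\xi_b\,\partial_{j-1}(\xi,h).
\end{equation}
For an operator of order at most $k$ we abbreviate $A_i=\partial_k(\xi_i,h_i)$ and $B_i=\partial_{k-1}(\xi_i,h_i)$. The symbol $A^pB^q$ stands for a product of $p+q$ such factors with independent arguments. When $k=4$, we give \emph{weight} one to third derivatives and to $r_1$, and weight two to fourth derivatives and to $r_2$.

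\medskip
\emph{1. The two highest derivatives.} Polynomial dependence on the highest derivatives is Lemma 9 of \cite{AP}. We need the next order as well.

\begin{lemma}\label{poly}
(a) A conserved law of order at most $k$, where $k\geq3$, is a polynomial in the derivatives of orders $k-1$ and $k$.

(b) Let $n=k=4$. Let $\Theta^{ab}[h]$ be a nonzero symmetric operator with $D_b\Theta^{ab}=0$, which is a homogeneous polynomial of odd weight $w$ in the third and fourth derivatives. Then some derivative $A^pB^q\Theta$ with $2p+q=w$ and $p+q\leq3$ is nonzero.
\end{lemma}

\begin{proof}
(a) Applying $\partial_{k+1}(\xi_i,h_i)$ to $\nabla_bE^{ab}=0$ gives
\begin{equation}\label{ker}
(A_iE)\,\xi_i=0.
\end{equation}
Hence $A_1\cdots A_nE$ annihilates $\xi_1,\dots,\xi_n$. It vanishes when these form a basis, and so it vanishes always.

Suppose that all derivatives $A^{p+1}B^lE$ vanish. Let $\Omega$ be a product of at least $l+1$ operators $B$, or of any number of them if $l=0$. Apply $A_1\cdots A_{p+1}\Omega$ to $\nabla_bE^{ab}=0$ and use \eqref{comm}. The Christoffel symbols commute with $A$ and $B$, and every term which retains all the $A_i$ vanishes. What remains is
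\begin{equation}\label{next}
\sum_{i=1}^{p+1}(A_1\cdots A_{i-1}B_iA_{i+1}\cdots A_{p+1}\Omega E)\,\xi_i=0.
\end{equation}
Contract with $\xi_{p+1}$ and use \eqref{ker}. The quadratic form $t=A_1\cdots A_pB_{p+1}\Omega E$ then satisfies $t(\xi_{p+1},\xi_{p+1})=0$. By symmetry it vanishes on the covector of each of its factors $B$. The squares of $n(n+1)/2$ generic covectors span the symmetric tensors, so $A^pB^{l'}E=0$ for large $l'$. Descending from $p=n-1$ to $p=0$ proves (a).

(b) Let $p\leq3$ be the degree of $\Theta$ in the fourth derivatives, and put $q=w-2p$. Then $q$ is odd, and $t=A^pB^q\Theta$ is nonzero for generic arguments. Equations \eqref{ker} and \eqref{next} hold for $\Theta$, with $l=0$. So $t$ is a quadratic form on the quotient of $(\RR^4)^*$ by the $p$ covectors of the $A$'s, and it vanishes on the $q$ covectors of the $B$'s.

If $p=3$, the quotient is a line, so $t=0$, a contradiction. If $p=2$, the quotient is a plane, so $q\leq2$ and hence $q=1$. If $p=0$, then \eqref{next} puts all $q$ covectors in the kernel of $t$, so $q\leq3$.

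Finally let $p=1$ and suppose $q\geq3$. Fix a product $\Omega'$ of $q-2$ operators $B$. For $\{i,j,l\}=\{1,2,3\}$ put
\[
c_i=(A_iB_jB_l\Omega'\Theta)(\xi_j,\xi_l).
\]
Equation \eqref{next} for the pair $i,j$, contracted with $\xi_l$, reads $c_i+c_j=0$. Therefore $c_1=c_2=c_3=0$. So $t$ vanishes on the whole span of the covectors of the $B$'s, which generically is the full three-dimensional quotient. This contradiction shows that $q=1$.
\end{proof}

\emph{2. Fields with a translation symmetry.} Let $V\subset(\RR^n)^*$ be a subspace and $V^\perp\subset\RR^n$ its annihilator. A \emph{$V$-field} is a field invariant under translations along $V^\perp$. A translation-invariant operator $\cE^{ab}$ is \emph{variational on $V$} if its linearization satisfies
\begin{equation}\label{helm}
\int k_0\cdot\cE'[g]k_1=\int k_1\cdot\cE'[g]k_0
\end{equation}
for all $V$-fields $g,k_0,k_1$. Here the integrals are over a ball in $\RR^n/V^\perp$, in which $k_0,k_1$ have compact support. Differentiating \eqref{helm} in $g$ shows that
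\begin{equation}\label{sym}
\int k_0\cdot\cE^{(m)}[g](k_1,\dots,k_m)\quad\text{is symmetric in }k_0,\dots,k_m .
\end{equation}
For a Lagrangian law, $\cE=\sqrt{|g|}E$ is variational on the whole space, by the symmetry of the second variation.

The use of translations to obtain identities like \eqref{helm} goes back to \cite{Takens,AP}; see also Proposition 3.1 of \cite{NN}. Polynomiality results akin to part (b) below appear in \cite{AD,Saunders}.

\begin{lemma}\label{var}
Let $E$ be a conserved law of order at most $k$, let $\cE=\sqrt{|g|}E$, and let $V$ be any hyperplane.

(a) $\cE$ is variational on $V$.

(b) On the jets of $V$-fields, $\cE$ is a polynomial in the derivatives of order greater than $k/2$.
\end{lemma}

\begin{proof}
(a) Choose linear coordinates in which $V^\perp$ is spanned by $\partial/\partial x^0$, which need not be timelike. Conservation gives
\[
\cE^{ab}g_{ab,0}=2D_b(\cE^{ab}g_{a0}).
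\]
For small $\alpha$ put $g_\theta=g+\alpha(k_0\cos\theta+k_1\sin\theta)$. Apply the identity to the metric obtained by setting $\theta=\epsilon x^0$, and subtract the same identity for $g$. On integrating over the ball and over one period in $x^0$, the right side gives zero. Letting $\epsilon\to0$, we obtain
\[
\int_0^{2\pi}\!\!\int\cE[g_\theta]\cdot\frac{\partial g_\theta}{\partial\theta}\,d\theta=0 .
\]
The coefficient of $\alpha^2$ is \eqref{helm}.

(b) Fix $\xi\in V$ and $h$, and write $\partial_i=\partial_i(\xi,h)$. In \eqref{sym} take $m=2$, with $k_1=he^{z\xi\cdot x}$ and $k_2=he^{-z\xi\cdot x}$ near the support of $k_0$. Exchanging $k_0$ and $k_1$ shows that the integral is a polynomial in $z$ of degree at most $k$. Since $k_0$ is arbitrary,
\[
\sum_{i+l=2j}(-1)^l\,\partial_i\partial_l\cE=0\qquad(2j>k)
\]
on the jets of $V$-fields. All the $\partial_i$ are tangent to these jets. Consider the commutative algebra they generate, modulo the annihilator of the restriction of $\cE$. In it $\partial_i=0$ for $i>k$, and for $j>k/2$ the square $\partial_j^2$ lies in the ideal generated by the $\partial_i$ with $i>j$. By descending induction $\partial_j$ is nilpotent for $j>k/2$. Finitely many such directions span the derivatives in question, which proves (b).
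\end{proof}

\section{Spacetime orientation up to order four}

Laws of order four may contain arbitrary smooth functions of the curvature, as in $f(R)$ gravity, so Lemma~\ref{flat} does not settle their symmetry. We shall show that such functions cannot occur in a leading term of odd weight. It is enough to exclude exponentials.

\begin{lemma}\label{exp}
Let $\lambda\neq0$ be a complex linear form on $K_0$. Let $S^{ab}(r_1,r_2)$ be a symmetric tensor of complex polynomials, homogeneous of odd weight $w$, and put
\[
\Theta[h]=e^{\lambda(R[h])}S(\partial R[h],\partial^2R[h]).
\]
Then $S=0$ in each of the following cases:

(i) $\Theta$ is variational on the whole space;

(ii) $n=4$, $D_b\Theta^{ab}=0$, and $\Theta$ is variational on every hyperplane.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $V$.} Write $\lambda(R(\xi,h))=U^{ab}(\xi)h_{ab}$. Then $U$ is a nonzero symmetric matrix of quadratic forms with $U^{ab}\xi_b=0$. Its entries have no common nonconstant factor. Indeed, dividing by such a factor would leave a nonzero symmetric matrix of degree zero or one which annihilates $\xi$. Degree zero is clearly impossible. In degree one the coefficient $U^{abc}$ would be symmetric in $ab$ and skew in $bc$, hence zero. Therefore the complex cone $Z=\{\xi:U(\xi)=0\}$ has codimension at least two.

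In case (i) let $V$ be the whole space. In case (ii) let $V$ be a real hyperplane whose complexification contains no component of $Z$ of positive dimension; such hyperplanes are dense. From now on we complexify $V$. In both cases $Z\cap V$ has codimension at least two in $V$.

\emph{Step 2: the symbols.} For $m\geq1$ take $\xi_0,\dots,\xi_m\in V$ with $\sum\xi_i=0$, and constant tensors $h_0,\dots,h_m$. Put $\lambda_i=\lambda(R(\xi_i,h_i))$. The symbol of the form \eqref{sym} for $\Theta$ at $h=0$ is
\begin{equation}\label{symbol}
t_m=h_0\cdot\Big[\prod_{i=1}^m(\lambda_i+B_i+A_i)S\Big](0).
\end{equation}
Here $B_i$ differentiates in $r_1$ along $\xi_i\otimes R(\xi_i,h_i)$, and $A_i$ differentiates in $r_2$ along $\xi_i^{\otimes2}\otimes R(\xi_i,h_i)$. By \eqref{sym} and the Fourier transform, $t_m$ is symmetric in the $m+1$ pairs $(\xi_i,h_i)$. It is homogeneous of degree $2m+w$ in the covectors. The right side of \eqref{symbol} does not contain $\xi_0$, and has degree at most four in each other $\xi_i$.

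Let $W$ be the span of the directions of all the $A_i$ and $B_i$ with $\xi_i\in V$. Rescaling $\xi_i$ shows that the directions of the sums $B_i+A_i$ already span $W$. Induction on the number of factors therefore gives the following criterion.

\smallskip
$(*)$ If a polynomial $S'$ satisfies $[\prod(\lambda_i+B_i+A_i)S'](0)=0$ for all products with $\xi_i\in V$, including the empty product, then $S'$ vanishes on $W$.

\smallskip
\emph{Step 3: independence of the $h_i$.} Let the last two pairs in \eqref{symbol} be $(z\zeta,h)$ and $(-z\zeta,h')$. Normalize them by $\lambda(R(\zeta,h))=\lambda(R(\zeta,h'))=1$. They contribute the factor
\[
z^4(1+zB+z^2A)(1-zB'+z^2A'),
\]
where $A,B$ belong to $(\zeta,h)$ and $A',B'$ belong to $(\zeta,h')$. By symmetry we may move one of these pairs to position $0$, so $t_m$ has degree at most four in $z$. The coefficients of $z^5$ and $z^6$ must vanish. By $(*)$,
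\[
(B-B')S=0,\qquad(A+A'-BB')S=0\qquad\text{on }W.
\]
Taking $h'=h$ gives $2AS=B^2S$ on $W$. All four operators are tangent to $W$, so on $W$
\[
2AS=B^2S=BB'S=B'^2S=2A'S .
\]
Thus $(1+B+A)S$ and $(1+B'+A')S$ agree on $W$. It follows from \eqref{symbol} that, for every $m\geq1$, the rational function
\[
Q_m=\frac{t_m}{\lambda_0\lambda_1\cdots\lambda_m}
\]
does not depend on $h_1,\dots,h_m$. By symmetry it does not depend on $h_0$ either.

\emph{Step 4: the symbols vanish.} We may now choose the $h_i$ freely when evaluating $Q_m$. Hence $Q_m$ is regular on the linear space $\{\xi_i\in V,\ \sum\xi_i=0\}$ wherever no $\xi_i$ lies in $Z$. The excluded set has codimension at least two, so $Q_m$ is a polynomial.

Replace $\xi_0,\xi_j$ by $\xi_0-z\zeta,\ \xi_j+z\zeta$. For generic data the denominator of $Q_m$ has degree four in $z$, while the numerator has degree at most four. So $Q_m$ is constant in these directions. They span the space, and therefore $Q_m$ is constant. But $Q_m$ is homogeneous of degree $w-2\neq0$. Hence $t_m=0$ for all $m\geq1$. Since $S(0)=0$, criterion $(*)$ shows that $S$ vanishes on $W$.

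In case (i), $W$ is the whole domain of $S$ and we are done. In case (ii), any three real covectors lie in a hyperplane, which is a limit of hyperplanes allowed in Step~1. So all the constants $A^pB^qS$ with $2p+q=w$ and $p+q\leq3$ vanish. Lemma~\ref{poly}(b) gives $S=0$.
\end{proof}

\begin{theorem}\label{four}
In dimension four, every conserved law of order at most four is $\PT$ invariant. In every even dimension $n\geq4$, every Lagrangian law of order at most four is $\PT$ invariant.
\end{theorem}

\begin{proof}
Replace the law by its odd part $F$, and suppose $F\neq0$. By Lemma~\ref{poly}(a), $F$ is a polynomial in $r_1,r_2$ with coefficients smooth in $r_0$. Its part of highest weight is
\[
\Theta=\sum_{\alpha=1}^{\ell}f_\alpha(r_0)S_\alpha(r_1,r_2)\neq0,
\]
where the $S_\alpha$ form a basis of the symmetric tensor polynomials of some odd weight $w$. The function $\Theta$ is $\Lo_0$-equivariant and odd. We regard it as an operator on $h$ by setting $r_j=\partial^jR[h]$.

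Consider the metrics $g_\epsilon(x)=\eta+\epsilon^2h(x/\epsilon)$, with frames obtained by orthonormalizing the coordinate basis. By scaling,
\[
\epsilon^jr_j(g_\epsilon)(\epsilon y)=\epsilon^{-2}r_j(\eta+\epsilon^2h)(y).
\]
The right side extends smoothly to $\epsilon=0$, where it equals $\partial^jR[h](y)$. Hence $\epsilon^w\cE[g_\epsilon](\epsilon y)$ extends smoothly to $\epsilon=0$, where it equals $\Theta[h](y)$. Passing to the limit, we find that $D_b\Theta^{ab}=0$, and that $\Theta$ is variational on every subspace on which $\cE$ is. By Lemma~\ref{var}(a), $\Theta$ satisfies the conditions listed in case (ii) of Lemma~\ref{exp} if $n=4$. It satisfies that of case (i) if the law is Lagrangian.

These conditions are identities in the jets of $h$, since \eqref{helm} equates a linear operator with its formal adjoint. They are linear in the $f_\alpha$ and their derivatives at $r_0=R[h]$, and their coefficients involve only derivatives of $h$ of order at least three. By \eqref{span}, $r_0$ takes every value in $K_0$ independently of those derivatives, even on $V$-fields. So the conditions are equivalent to a homogeneous linear system of differential equations for $(f_\alpha)$ on $K_0$, with \emph{constant coefficients}.

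Let $\mathcal M$ be the quotient of $\mathbb C[\partial]^\ell$ by the equations of this system. A complex linear form $\lambda$ lies in the support of $\mathcal M$ exactly when the system has a nonzero solution $f_\alpha=c_\alpha e^{\lambda(r_0)}$. By Lemma~\ref{exp}, the support is contained in $\{0\}$. By the Nullstellensatz, all monomials in $\partial$ of sufficiently high degree annihilate $\mathcal M$. So every smooth solution of the system is a polynomial. Thus $\Theta$ is a polynomial, and Lemma~\ref{flat} gives $\Theta=0$, a contradiction.
\end{proof}

A $\PT$ invariant law depends on $s$ only through the orientation of the manifold. In particular, the basis $g,G,H$ of \cite{NN} remains complete at order three when only the principle of \cite{Qian} is assumed.

\section{Spacetime orientation at order five}

From now on $n=4$. We fix the sign of $G$ so that $G^{ab}=\rho u^au^b$ with $\rho>0$ for dust. For any metric we write $\rho=G^a{}_a$, and $\Pi=R_{abcd}\,{}^*\!R^{abcd}$ for the Pontryagin scalar. The latter changes sign under $\Pa$ and under $\Ti$.

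\medskip
\emph{1. A future-pointing vector built from the curvature.} Where $\rho>0$, let $c$ be the list of coefficients of the characteristic polynomial of $G^a{}_b/\rho$. For dust this polynomial is $x^3(x-1)$, whose coefficients we call $c_*$. For $c$ in a small ball $\mathcal B$ about $c_*$ there is exactly one root near $1$, and it is real, simple and analytic in $c$.

An eigenvector of a self-adjoint operator belonging to a simple eigenvalue is not null. So the set $\{\rho>0,\ c\in\mathcal B\}$ splits into two disjoint open parts, according as this eigenvector is timelike or spacelike. On the timelike part let $u$ be the future unit eigenvector, and put
\[
Y^a=\psi(\rho)\,\beta(c)\,\rho^{-1/2}u^a .
\]
Here $\psi$ is smooth, zero for $\rho\leq\frac12$ and one for $\rho\geq1$. The function $\beta\in C_c^\infty(\mathcal B)$ equals one near $c_*$. Put $Y=0$ elsewhere. Then $Y$ is a smooth function on all of $K_0$. It is unchanged by $\Pa$ and reversed by $\Ti$.

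\medskip
\emph{2. Two Lagrangians.} Let $E_1$ and $E_2$ be the laws with Lagrangians
\[
L_1=Y^a\nabla_a\rho,\qquad L_2=Y^a\nabla_a\Pi .
\]
The law $E_1$ is preserved by $\Pa$ and changes sign under $\Ti$. The law $E_2$ is preserved by $\Ti$ and changes sign under $\Pa$.

\begin{theorem}\label{five}
(a) Each of the five groups between $\Lo_0$ and $\Lo$ is the symmetry group of a Lagrangian law of order at most five. For the four proper subgroups, the least order of a conserved law with exactly that group is as follows.
\[
\begin{array}{c|c|c}
\text{symmetry group}&\text{least order}&\text{example}\\\hline
\Lo_0\cup\PT\Lo_0&3&G+H\\
\Lo_0\cup\Pa\Lo_0&5&G+E_1\\
\Lo_0\cup\Ti\Lo_0&5&G+E_2\\
\Lo_0&5&G+E_1+E_2
\end{array}
\]

(b) The expanding universe $dt^2-t^{4/3}d\mathbf x^2$, $0<t<1$, is a vacuum solution of the law $G+\frac2{\sqrt3}E_1$. Its time reverse is not.
\end{theorem}

\begin{proof}
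The law $G$ has group $\Lo$. The first row follows from \cite{Lov69,NN}, and the other lower bounds are Theorem~\ref{four}. For (a) it remains to show that $E_1$ and $E_2$ are nonzero and of order at most five.

For $I=\rho$ or $I=\Pi$, the variation of the action is
\begin{equation}\label{first}
\int\Big(\delta Y^a\nabla_aI-(\nabla_aY^a)\,\delta I+\tfrac12(Y^a\nabla_aI)\,g^{bc}\delta g_{bc}\Big)\sqrt{|g|}\,dx .
\end{equation}
The integrand contains at most two derivatives of $\delta g$, with coefficients of order at most three. Hence both laws have order at most five.

By \eqref{first}, the principal symbol of $E_2$ is
\[
h'\cdot\partial_5(\xi,h)E_2=\xi_a\,dY^a(\sigma')\,d\Pi(\sigma)-\xi_a\,dY^a(\sigma)\,d\Pi(\sigma'),
\]
where $\sigma=R(\xi,h)$ and $\sigma'=R(\xi,h')$. Evaluate it at a curvature tensor with $G^{ab}=2u^au^b$ whose Weyl tensor has magnetic part $b^{ij}\neq0$ relative to $u$. Take $\xi_a=u_a$ and $h,h'$ orthogonal to $u$. Since $u_a\,du^a=0$, the quantity $\xi_adY^a(\sigma)=d(\rho^{-1/2})(\sigma)$ is a nonzero multiple of $\operatorname{tr}h$. The scalar $\Pi$ is a nonzero multiple of the inner product of the electric and magnetic parts of the Weyl tensor. So $d\Pi(\sigma)$ is a nonzero multiple of $b^{ij}h_{ij}$. As $b$ is trace-free, these two linear forms in $h$ are independent, and $E_2\neq0$.

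We now compute $E_1$ on the universe in (b), where $c=c_*$ and $\rho=4/(3t^2)>1$. Make space a torus and consider nearby metrics $N(t)^2dt^2-a(t)^2d\mathbf x^2$. Put $\cH=\dot a/(Na)$ and $\gamma=\dot\cH/N$. Then $u=N^{-1}\partial/\partial t$ and $\rho=6\gamma+12\cH^2$. Up to a time derivative, the density $Na^3L_1$ equals $-6Na^3f$, where $f(\cH,\gamma)=\cH\sqrt\rho$.

At $N=1$ we have $\delta\cH=-\cH\,\delta N$ and $\delta\gamma=-\gamma\,\delta N-\frac d{dt}(\cH\,\delta N)$. Therefore
\[
\delta\int Na^3f\,dt=\int a^3\Big(f-\cH f_\cH-\gamma f_\gamma+3\cH^2f_\gamma+\cH\frac{df_\gamma}{dt}\Big)\delta N\,dt .
\]
For $a=t^{2/3}$ we have $\gamma=-\frac32\cH^2$, $\rho=3\cH^2$, $f_\gamma=\sqrt3$ and $f_\cH=5\sqrt3\,\cH$. The bracket equals $\frac{\sqrt3}2\cH^2$. Since $\delta g_{00}=2\delta N$, it follows that $E_1^{00}=-\frac{\sqrt3}2\rho$.

By homogeneity and isotropy, $E_1$ has the form of a perfect fluid. Its density is proportional to $a^{-3}$, so conservation makes its pressure zero. Thus $E_1=-\frac{\sqrt3}2G\neq0$ on this universe. The law in (b) vanishes there, and equals $2G\neq0$ when the time orientation is reversed.
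\end{proof}

\emph{3. Regularity.} The cut-off functions cannot be avoided. Let $1=M_0\leq M_1\leq\cdots$ be a logarithmically convex sequence. The Denjoy--Carleman class $C^M$ is defined by local bounds $|\partial^\alpha f|\leq C^{|\alpha|+1}|\alpha|!\,M_{|\alpha|}$. It contains the analytic functions and is closed under products and composition. Either it is quasianalytic, so that a function on a connected domain is determined by its Taylor series at one point, or it contains cut-off functions (see \cite{Thilliez}).

\begin{proposition}
If $C^M$ is quasianalytic, then every law with $F\in C^M$, of any order, is $\PT$ invariant. Otherwise the examples of Theorem~\ref{five} can be chosen in $C^M$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{flat}. For the second, convolve cut-off functions in $C^M$ with a narrow smooth bump. This gives $\psi$ and $\beta$ all of whose derivatives lie in $C^M$. Locally $E_1$ and $E_2$ are finite sums of products of analytic functions and of such derivatives composed with analytic functions.
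\end{proof}

\section{Spacetime orientation of a black hole}

By a \emph{Kerr black hole} we mean the Kerr metric with mass $m$ and $|a|<m$, in ingoing coordinates $(v,r,\theta,\varphi)$ with $r>0$. Its time orientation makes the null vector $-\partial/\partial r$ point to the future. The \emph{white hole} is the same metric with the opposite time orientation. The orientation of space does not affect whether either is a vacuum solution, because reflection in the equator is an isometry.

We use the following standard facts, where $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2mr+a^2$. The metric is Ricci flat and of Petrov type D, with $\Psi_2=-m/(r-ia\cos\theta)^3$. So its curvature is boost and rotation invariant with respect to the two principal planes. For the Killing field $\kappa=\partial/\partial v$, the two-form $\nabla\kappa$ is a combination of the area forms of these planes (see \cite{Mars}). Also $g^{rr}=-\Delta/\Sigma$, and on the outer horizon $r=r_+$ the vector $\nabla r$ is a principal null vector. Finally (see \cite{CBCR}),
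\[
J:=(R_{abcd}R^{abcd})^2+\Pi^2=(48m^2)^2\,\Sigma^{-6}.
\]

On an arbitrary spacetime put $\nu=\nabla^aJ\,\nabla_aJ$, and define
\[
L_3=\begin{cases}e^{-1/\nu}&\text{if $\nu>0$ and $J$ decreases along future timelike curves,}\\0&\text{otherwise.}\end{cases}
\]
This is a smooth function of $dJ$, because all its derivatives tend to zero at the light cone. Lorentz invariant step functions on the timelike cone have been used before, in nonlocal models of CPT violation \cite{CFT}. The Lagrangian $L_3$ is local and of order three, so its law $E_3$ has order at most six.

\begin{theorem}\label{six}
(a) The odd part of any conserved law of order at most five vanishes on every Kerr black hole. Hence such a law admits the black hole as a vacuum solution if and only if it admits the white hole.

(b) Every Kerr black hole is a vacuum solution of the Lagrangian law $G+E_3$ of order six, and no Kerr white hole is.
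\end{theorem}

\begin{proof}
(a) Let $E$ be the odd part, and fix a point. Let $\mathcal A$ be the affine space of $5$-jets, at that point, of metrics which are independent of $v$ and have the same $2$-jet as the Kerr metric. By Lemma~\ref{var}(b), $E$ is a polynomial on $\mathcal A$. It suffices to find one jet in $\mathcal A$ at which $E$ vanishes to infinite order.

By Lemma~\ref{poly}(a), the function $F(r_0,r_1,r_2,r_3)$ is a polynomial in $r_2,r_3$. By Lemma~\ref{flat}, its coefficients vanish to infinite order where $r_0$ is the given Kerr curvature and $r_1=0$. So any jet in $\mathcal A$ with $\nabla R=0$ will serve.

To construct one, note that the Lie derivative of the Kerr curvature along $\kappa$ is zero, and that $\nabla\kappa$ generates transformations fixing this curvature. Hence $\kappa^e\nabla_eR_{abcd}=0$. Centre the coordinates at our point, and choose a homogeneous cubic $h$ with $\partial R[h]=\nabla R$. Then $R[\partial h/\partial v]=0$, so $\partial h_{ab}/\partial v=\partial_{(a}X_{b)}$ for a homogeneous cubic $X$. Take a homogeneous quartic $\tilde X$ with $\partial\tilde X/\partial v=X$. The cubic $h_{ab}-\partial_{(a}\tilde X_{b)}$ is independent of $v$ and has the same linearized curvature as $h$. Subtracting it from the Kerr metric gives a jet in $\mathcal A$ with $\nabla R=0$.

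(b) On the black hole, $J$ increases strictly along the future null vector $-\partial/\partial r$. So $dJ$ lies outside the closed cone which supports $L_3$. Thus $L_3$ vanishes near every jet of the black hole, and $G+E_3=0$ there.

On the white hole, $L_3=\chi(\nu)$ with $\chi(\nu)=e^{-1/\nu}$ near every jet where $\nu>0$. Let $P^{abcd}=\partial J/\partial R_{abcd}$. Integration by parts gives
\[
E_3^{ab}=C\,\nabla_c\nabla_d\Big(P^{c(ab)d}\,\nabla_e\big(\chi'(\nu)\nabla^eJ\big)\Big)+\cdots ,
\]
where $C\neq0$ is a numerical constant and the omitted terms are smooth multiples of $\chi,\chi',\chi''$. Since $\chi^{(j)}=\nu^{-2j}\chi\,(1+O(\nu))$, we obtain
\begin{equation}\label{lead}
E_3^{ab}=C\chi^{(4)}(\nu)\,(\nabla^e\nu\,\nabla_eJ)\,P^{c(ab)d}\,\nabla_c\nu\,\nabla_d\nu+O(\nu^{-6}\chi)
\end{equation}
as $\nu\downarrow0$, uniformly on compact sets.

Restrict \eqref{lead} to the equator. There reflection symmetry gives $\Pi=0$, $dJ=J_r\,dr$ and $d\nu=\nu_r\,dr$. We have $J_r\neq0$ and $\nu=-\Delta J_r^2/r^2$. So $\nu$ has a simple zero at $r_+$ and is positive just below $r_+$. Moreover
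\[
\nabla^e\nu\,\nabla_eJ=\nu\,\nu_r/J_r,\qquad P^{abcd}=192\,m^2r^{-6}R^{abcd}.
\]
Hence, as $r\uparrow r_+$ along the equator, $\nu^7\chi^{-1}E_3^{ab}$ tends to a nonzero multiple of $R^{acbd}\nabla_cr\,\nabla_dr$. Since $\nabla r$ is a repeated principal null vector on the horizon, this tensor equals $\pm2\,(\operatorname{Re}\Psi_2)\,\nabla^ar\,\nabla^br$. It is nonzero, because $\Psi_2=-m/r_+^3$ on the equator.

So $G+E_3=E_3\neq0$ just inside the horizon of the white hole. By (a), the order of this law is exactly six.
\end{proof}

The question raised in \cite{Qian} thus has an answer which depends on the order. Among smooth conserved laws in four dimensions, proper orthochronous invariance allows nothing beyond Einstein's equation, with a cosmological constant, at order two. At orders three and four it allows parity violation but still enforces $\PT$. At order five it enforces no discrete symmetry, and at order six it allows a law which rejects Kerr white holes.

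We have made no claim about the stability of our examples or about their Cauchy problem. This leaves a natural question: can a law of order five violate $\PT$ and also have a well-posed initial value problem?

\small
\begin{thebibliography}{99}
\bibitem{AD} I. M. Anderson and T. Duchamp, On the existence of global variational principles, \emph{Amer. J. Math.} \textbf{102} (1980), 781.
\bibitem{AP} I. M. Anderson and J. Pohjanpelto, Variational principles for natural divergence-free tensors in metric field theories, arXiv:1202.5811.
\bibitem{Bell} J. S. Bell, Time reversal in field theory, \emph{Proc. Roy. Soc. A} \textbf{231} (1955), 479.
\bibitem{CFT} M. Chaichian, K. Fujikawa and A. Tureanu, Lorentz-invariant CPT violation, arXiv:1205.0152.
\bibitem{CBCR} C. Cherubini, D. Bini, S. Capozziello and R. Ruffini, Second order scalar invariants of the Riemann tensor: applications to black hole spacetimes, \emph{Int. J. Mod. Phys. D} \textbf{11} (2002), 827.
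\bibitem{CGS} M. Cort\^es, H. Gomes and L. Smolin, Time asymmetric extensions of general relativity, arXiv:1503.06085.
\bibitem{Epstein} D. B. A. Epstein, Natural tensors on Riemannian manifolds, \emph{J. Differential Geom.} \textbf{10} (1975), 631.
\bibitem{FNN} D. J. F. Fox, A. Navarro Garmendia and J. Navarro Garmendia, Third-order symmetric divergence-free two-tensors of pseudo-Riemannian metrics, arXiv:2612.48221.
\bibitem{GT} H. Greaves and T. Thomas, The CPT theorem, arXiv:1204.4674.
\bibitem{Hollands} S. Hollands, A general PCT theorem for the operator product expansion in curved spacetime, \emph{Comm. Math. Phys.} \textbf{244} (2004), 209.
\bibitem{Lov69} D. Lovelock, The uniqueness of the Einstein field equations in a four-dimensional space, \emph{Arch. Rational Mech. Anal.} \textbf{33} (1969), 54.
\bibitem{Lov71} D. Lovelock, The Einstein tensor and its generalizations, \emph{J. Math. Phys.} \textbf{12} (1971), 498.
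\bibitem{Mars} M. Mars, A spacetime characterization of the Kerr metric, \emph{Class. Quantum Grav.} \textbf{16} (1999), 2507.
\bibitem{NN} A. Navarro and J. Navarro, Lovelock's theorem at third order, arXiv:2612.24992.
\bibitem{NN2} A. Navarro and J. Navarro, Identically conserved gravitational tensors need not be variational, arXiv:2612.23408.
\bibitem{Palais} R. S. Palais, Extending diffeomorphisms, \emph{Proc. Amer. Math. Soc.} \textbf{11} (1960), 274.
\bibitem{Penrose} R. Penrose, Singularities and time-asymmetry, in \emph{General Relativity: An Einstein Centenary Survey}, Cambridge University Press, 1979.
\bibitem{Qian} Z. Qian, Spacetime orientation and the meaning of Lorentz invariance in general relativity, arXiv preprint, February 2018.
\bibitem{Saunders} D. Saunders, On Lagrangians with reduced-order Euler--Lagrange equations, \emph{SIGMA} \textbf{14} (2018), 089.
\bibitem{Takens} F. Takens, Symmetries, conservation laws and variational principles, in \emph{Lecture Notes in Math.} \textbf{597}, Springer, 1977.
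\bibitem{Thilliez} V. Thilliez, On quasianalytic local rings, \emph{Expo. Math.} \textbf{26} (2008), 1.
\end{thebibliography}

\end{document}
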